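\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,xspace}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{{\sf U}}
\newcommand{\A}{{\sf A}}
\newcommand{\M}{{\sf M}}
\newcommand{\DD}{{\sf D}}
\newcommand{\V}{{\sf V}}
\newcommand{\Id}{{\sf Id}}
\newcommand{\Ends}{{\sf Ends}}
\newcommand{\Mod}{{\sf Mod}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\ro}{\varnothing}
\newcommand{\one}{\mathbf{1}}
\newcommand{\AUD}{{\sf AUD}\xspace}
\newcommand{\ALD}{{\sf ALD}\xspace}
\newcommand{\cro}[1]{\llbracket #1\rrbracket}
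\newcommand{\cror}[1]{\rrbracket #1\rrbracket}
\newcommand{\bls}{\noindent{\tiny$\blacksquare$}\ }

\title{Almost upper-directed Markov chains on trees:\\ all invariant measures and a sharp recurrence criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Markov chain on a rooted tree is almost upper-directed when each step leads to the parent or to an arbitrary descendant of the current node. Fredes and Marckert proved that every irreducible chain of this kind on a locally finite tree has an invariant measure $\pi$ given by a determinantal formula, and that the summability of $\pi$ decides positive recurrence.

We complete this theorem in two directions, on any countable tree and with no assumption on the jumps. First, we give a determinantal formula for \emph{every} invariant measure: in the transient case they are in bijection with the finite measures on the ends of the tree. Second, we show that $\pi$ also separates recurrence from transience. The chain is recurrent if and only if the edges can be given lengths such that every end is infinitely long, while the squared lengths of the jumps are summable under $\pi$. The associated variational problem gives the escape probability up to a factor $2$, or $2k/(k+1)$ if the jumps have length at most $k$, and these constants are optimal on both sides. Applications include trees with countably many ends, and a branching number threshold for chains with heavy-tailed jumps.
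\end{abstract}

\section{Introduction}

Nearest neighbor random walks on a tree are reversible, and electrical networks describe them very well. Once long jumps are allowed, reversibility is lost in general. Fredes and Marckert \cite{FM} singled out two classes of such chains which remain tractable: the almost upper-directed chains (\AUD), which move to the parent or to any descendant, and the almost lower-directed chains (\ALD), which move to a child or to any ancestor.

Their main result \cite[Theorem 2.1]{FM} attaches to each irreducible \AUD transition matrix $\U$ on a locally finite tree one explicit invariant measure $\pi$, and states that $\U$ is positive recurrent if and only if $\pi$ is summable. Two questions remain.

The first is to find the other invariant measures. By \cite[Proposition 3.7]{FM}, the space they span has a dimension between $1$ and an explicit number $Q(T)$, but neither this dimension nor the measures are identified.

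The second is to tell null recurrence from transience. The general criterion \cite[Proposition 2.4]{FM} asks for the limit of a ratio of determinants indexed by all the nodes of a subtree below a given level. A reduction to the ends is available when they are finitely many \cite[Theorem 2.12]{FM}.

We answer both questions for all irreducible \AUD matrices on countable trees.

\subsection{Content of the paper}

Section \ref{sec:warm} recalls the nearest neighbor case and discusses earlier work. Sections \ref{sec:TF} and \ref{sec:pi} fix the notation and recall the measure $\pi$.

Section \ref{sec:main} contains the two main results. Theorem \ref{theo:inv} lists all the invariant measures. Theorem \ref{theo:rec} estimates the escape probability with optimal constants, and yields a criterion for recurrence and a dual criterion for transience. In Section \ref{sec:count}, the reduction to the ends is extended to countably many ends, and we show that on locally finite trees it goes no further.

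In Section \ref{sec:more}, we describe the positive left eigenvectors, compare $\U$ with a nearest neighbor walk, and locate the phase transition of a stack model on an arbitrary subtree of a regular tree. Section \ref{sec:ALD} gives consequences for \ALD chains. The examples of Section \ref{sec:ex} prove the optimality of the constants, and show that our criterion cannot be obtained by symmetrizing the chain.

\subsection{Warmup with nearest neighbor walks}\label{sec:warm}

Consider the random walk on a locally finite tree in which the edge from $u$ to its parent has conductance $C(u)$. Two classical facts serve as our models.

\bls If the walk is transient, its positive harmonic functions, and hence by reversibility its invariant measures, are parametrized by the measures on the ends (Cartier \cite{Ca}; see \cite[Chapter 9]{Wo}).

\bls The effective conductance from the root to infinity is the infimum of $\sum_u C(u)\ell(u)^2$ over the edge lengths $\ell$ which give length at least $1$ to every end. This is the extremal length principle of Duffin \cite{Du}. Its dual is the criterion of T.~Lyons \cite{TL}: the walk is transient if and only if there is a unit flow of finite energy. See \cite[Chapter 2]{LP}.

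\paragraph{Related works.}
Cartier's theorem was extended to uniformly irreducible chains of bounded range by Picardello and Woess \cite{PW}. Thomsen \cite{Th} studies Martin representations and ends for general weighted digraphs. Our Theorem \ref{theo:inv} rests on the same mechanism as Cartier's, the factorization of path weights at a cut point, although here it holds in one direction only.

For non-reversible chains, Gaudilli\`ere and Landim \cite{GL} give an inf-sup formula for the capacity (see also \cite{BF}). They show that the capacity is at least that of the symmetrized chain, and that it is comparable to it under a sector condition. \AUD chains need not satisfy such a condition (Example \ref{ex:sym}). We view them as superpositions of cycles, as in \cite{Ka}, and what replaces the sector condition is the monotonicity of hitting probabilities along the branches. Capacity estimates within a factor $2$ go back to R.~Lyons \cite{RL2} for percolation on trees, and to Benjamini, Pemantle and Peres \cite{BPP} for general chains. In the latter, the kernel is built from the Green function, whereas our energy only uses $\pi$ and $\U$.

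On the line $\N$, these chains are the skip-free chains, studied in \cite{CP,FM0}. Wang, Zhang and Zhao \cite{WZZ} recently derived explicit recurrence criteria for skip-free chains on $\N$ and for nearest neighbor chains on trees. Homogeneous chains on complete trees are classified by He \cite{He}.

\subsection{Tree formalism}\label{sec:TF}

Throughout, $T$ is a countable tree with root $\ro$ and at least two nodes. Infinite degrees are allowed. A node $u$ has height $|u|$, parent $p(u)$ (if $u\ne\ro$), and set of children $c_T(u)$. We write $a\preceq u$ if $a$ is an ancestor of $u$, possibly $u$ itself, and $a\prec u$ if moreover $a\neq u$. Set
\[T_u=\{x: u\preceq x\},\qquad \cro{a,b}=\{u:a\preceq u\preceq b\},\qquad \cror{a,b}=\{u:a\prec u\preceq b\}.\]
An \emph{end} is an infinite injective path $\xi$ starting at $\ro$. The set $\Ends$ of all ends carries the $\sigma$-field generated by the sets $\{\xi:u\in\xi\}$. For a node or an end $x$, we denote by $x\wedge u$ the highest node of $\cro{\ro,u}$ that is an ancestor of $x$, or that lies on $x$.

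A \emph{flow} is a map $m:T\to[0,\infty)$ such that $m(u)=\sum_{c\in c_T(u)}m(c)$ for all $u$. Flows and finite measures on $\Ends$ are identified through $m(u)=m\{\xi:u\in\xi\}$. (Given a non-zero flow, the chain started at $\ro$ that moves from $u$ to its child $c$ with probability $m(c)/m(u)$ draws an end with law $m/m(\ro)$.)

\begin{defi}[\cite{FM}]
A matrix $\A=(\A_{u,v})_{u,v\in T}$ with entries in $[0,\infty)$ is \AUD if $\A_{u,v}>0$ implies $v=p(u)$ or $v\in T_u$. It is \ALD if its transpose is \AUD.
\end{defi}

The following observation is used constantly.
\begin{equation}\label{eq:cut}
\parbox{0.85\textwidth}{Under an \AUD matrix, the only step leaving $T_u$ is $u\to p(u)$, and every step entering $T_u$ starts from a strict ancestor of $u$.}
\end{equation}
Write $\A_{a,B}=\sum_{b\in B}\A_{a,b}$. By \eqref{eq:cut} and an induction on the height, $\A$ is irreducible if and only if $\A_{u,p(u)}>0$ and $\sum_{a\prec u}\A_{a,T_u}>0$ for all $u\ne\ro$.

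\paragraph{Conventions.}~\\
$(i)$ $\U$ is an irreducible \AUD transition matrix on $T$, and $(X_n)$ is a $\U$-Markov chain.\\
$(ii)$ $\tau_B=\inf\{n\ge0:X_n\in B\}$, and $\tau_\ro^+$ is the return time to $\ro$. We set
\[h(u)=\PP_u(\tau_\ro<\infty),\qquad \gamma=\PP_\ro(\tau^+_\ro=\infty).\]
Thus $\U$ is transient if and only if the escape probability $\gamma$ is positive.\\
$(iii)$ An invariant measure is a non-zero map $\rho:T\to[0,\infty)$ with $\rho\U=\rho$. By irreducibility it is positive. It is \emph{normalized} if $\rho(\ro)=1$.\\
$(iv)$ $\A^{(u)}$ is the matrix $\A$ without the row and the column indexed by $u$.

\subsection{The measure $\pi$}\label{sec:pi}

The measure of \cite[Theorem 2.1]{FM}, called there the {\sf h}-invariant measure, can be computed by the leaf addition formula \cite[Theorem 3.4]{FM}, which we take as its definition: $\pi(\ro)=1$ and, for $u\neq\ro$,
\begin{equation}\label{eq:pi}
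C(u):=\pi(u)\,\U_{u,p(u)}=\sum_{a\prec u}\pi(a)\,\U_{a,T_u}.
\end{equation}
Both $\pi(u)$ and $C(u)$ are positive and finite. Invariance does not require local finiteness. Indeed, summing \eqref{eq:pi} over the children of $u$, and setting $C(\ro)=0$, we get
\[(\pi\U)(u)=\sum_{a\preceq u}\pi(a)\U_{a,u}+\sum_{a\preceq u}\pi(a)\U_{a,T_u\setminus\{u\}}=C(u)+\pi(u)\U_{u,T_u}=\pi(u).\]

\section{\AUD transition matrices: invariant measures, recurrence and transience}\label{sec:main}

\subsection{All the invariant measures}

Let $\mu$ be a probability measure on $\Ends$, and let $u\in T$. For $a\prec u$ and $b\preceq u$, set
\begin{equation}\label{eq:V}
{}^u\U^\mu_{a,b}=\frac1{h(a)}\sum_{x:\,x\wedge u=b}\U_{a,x}\,h(x)\;+\;\gamma\,\one_{a=\ro}\;\mu\{\xi:\xi\wedge u=b\}.
\end{equation}
In words, the chain is conditioned to reach the root, the mass $\gamma$ which is then missing at the root is sent to a $\mu$-distributed end, and everything is projected on the branch $\cro{\ro,u}$.

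\begin{theo}\label{theo:inv}
Let $\U$ be an irreducible \AUD transition matrix on a countable tree $T$.
\begin{itemize}
\item[$(i)$] If $\U$ is recurrent, $\pi$ is its only normalized invariant measure.
\item[$(ii)$] If $\U$ is transient, the formula
\begin{equation}\label{eq:det}
\rho^\mu(u)=\frac{\det\big((\Id-{}^u\U^\mu)^{(u)}\big)}{\prod_{v\in\cror{\ro,u}}\U_{v,p(v)}},\qquad u\in T,
\end{equation}
defines an affine bijection $\mu\mapsto\rho^\mu$ from the probability measures on $\Ends$ onto the normalized invariant measures of $\U$. The measures $\mu$ and $\rho=\rho^\mu$ determine each other through
\begin{equation}\label{eq:leaf}
\rho(u)\,\U_{u,p(u)}\,h(p(u))=\gamma\,\mu(u)+\sum_{a\prec u}\rho(a)\sum_{b\in T_u}\U_{a,b}\,h(b),\qquad u\neq\ro.
\end{equation}
\item[$(iii)$] In the transient case, $\pi=\rho^\mu$ for the measure $\mu$ given, for $u\ne\ro$, by
\[\mu(u)=\frac1\gamma\sum_{a\prec u\preceq b}\pi(a)\U_{a,b}\big(h(p(u))-h(b)\big).\]
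\end{itemize}
\end{theo}

\bls Point $(i)$ is classical. In that case $h=1$ and $\gamma=0$, so \eqref{eq:det} reduces to the formula of \cite[Theorem 2.1]{FM}, and \eqref{eq:leaf} reduces to \eqref{eq:pi}.

\bls Unlike $\pi$, the measures $\rho^\mu$ involve the function $h$, which is the minimal non-negative solution of $h(\ro)=1$, $h=\U h$ off the root. Once $h$ is known, \eqref{eq:leaf} computes them node by node.

\medskip
Since the correspondence is affine, we obtain at once the following.

\begin{cor}\label{cor:dim}
If $\U$ is transient, its extremal normalized invariant measures are the $\rho^{\delta_\xi}$, $\xi\in\Ends$, and they are pairwise distinct. The space spanned by the invariant measures then has dimension $|\Ends|$ if this number is finite, and is infinite dimensional otherwise. In particular, on a tree with at least two ends, $\U$ is recurrent if and only if its invariant measure is unique up to a factor.
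\end{cor}

The number $Q(T)$ of \cite{FM} is the number of ends, counted in $\N\cup\{\infty\}$. Hence only the two extreme values in the bound of \cite[Proposition 3.7]{FM} occur.

\subsection{A general criterion for recurrence}

A \emph{jump} is a pair $(a,b)$ with $a\prec b$ and $\U_{a,b}>0$. It \emph{covers} the nodes of $\cror{a,b}$, and its \emph{weight} is
\[\omega(a,b)=\pi(a)\,\U_{a,b}.\]
Formula \eqref{eq:pi} says that $C(u)$ is the total weight of the jumps covering $u$.

A \emph{length function} is a map $\ell:T\setminus\{\ro\}\to[0,\infty)$, where $\ell(u)$ is seen as the length of the edge $\{p(u),u\}$. Put $\ell(a,b)=\sum_{u\in\cror{a,b}}\ell(u)$ and $\ell(\xi)=\sum_{u\in\xi\setminus\{\ro\}}\ell(u)$. The \emph{energy} of $\ell$, and the \emph{modulus} of a set $S\subset\Ends$, are
\[\En(\ell)=\sum_{\text{jumps }(a,b)}\omega(a,b)\,\ell(a,b)^2,\qquad \Mod(S)=\inf\big\{\En(\ell):\ \ell(\xi)\ge1\text{ for all }\xi\in S\big\}.\]
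We write $\Mod$ for $\Mod(\Ends)$.

\begin{theo}\label{theo:rec}
Let $\U$ be an irreducible \AUD transition matrix on a countable tree $T$. Let $k\in\{1,2,\dots,\infty\}$ be such that $|b|-|a|\le k$ for every jump $(a,b)$, and set $\kappa=2k/(k+1)$, with $\kappa=2$ if $k=\infty$.
\begin{itemize}
\item[$(i)$] We have
\[\kappa^{-1}\,\Mod\ \le\ \PP_\ro(\tau_\ro^+=\infty)\ \le\ \kappa\,\Mod .\]
For every $k$, neither constant can be improved.
\item[$(ii)$] $\U$ is recurrent if and only if there is a length function $\ell$ such that
\[\sum_{a\prec b}\pi(a)\,\U_{a,b}\,\ell(a,b)^2<\infty\qquad\text{and}\qquad \ell(\xi)=\infty\ \text{ for every end }\xi.\]
\item[$(iii)$] $\U$ is transient if and only if there are a probability measure $\mu$ on $\Ends$ and a function $\varphi\ge0$ on the jumps such that
\begin{equation}\label{eq:cover}
\sum_{(a,b)\text{ covering }u}\varphi(a,b)\ge\mu(u)\quad\text{for all }u\ne\ro,
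\end{equation}
and $\sum_{(a,b)}\varphi(a,b)^2/\omega(a,b)<\infty$.
\end{itemize}
\end{theo}

\bls Together with \cite[Theorem 2.1$(ii)$]{FM}, this classifies the chain as transient, null recurrent or positive recurrent from $\pi$ and $\U$ alone. The function $h$ is not needed.

\bls For $k=1$, point $(i)$ is an equality, and we recover the criteria of Section \ref{sec:warm}. In general, $(i)$ is a Dirichlet principle restricted to the functions that are non-decreasing along the branches. Example \ref{ex:sym} shows that this restriction cannot be removed.

\bls Point $(i)$ also gives Rayleigh's monotonicity up to a constant: if $\U$ and $\U'$ live on the same tree and their weights satisfy $\omega\le K\omega'$, then $\gamma\le4K\gamma'$.

\subsection{Proofs of the two theorems}

We prove Theorem \ref{theo:inv} through a statement on matrices that need not be stochastic, since this will be useful in Sections \ref{sec:more} and \ref{sec:ALD}.

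Let $\A$ be an irreducible \AUD matrix. The weight of a path is the product of the entries of $\A$ along its steps. Let $h_\A(u)$ be the total weight of the paths from $u$ to $\ro$ that visit $\ro$ only at their last position, so that $h_\A(\ro)=1$. Let $R_\A=\sum_x\A_{\ro,x}h_\A(x)$. For $\A=\U$ we have $h_\A=h$ and $R_\A=1-\gamma$.

\begin{pro}\label{pro:gen}
If $R_\A>1$, the only solution $\rho:T\to[0,\infty)$ of $\rho\A=\rho$ is zero. If $R_\A\le1$, then $h_\A$ is positive and finite, and these solutions are in bijection with the pairs $(r,m)$, where $r\geq0$ and $m$ is a flow with $m(\ro)=(1-R_\A)r$. The bijection is given by $\rho(\ro)=r$ and
\begin{equation}\label{eq:gen}
\rho(u)\,\A_{u,p(u)}\,h_\A(p(u))=m(u)+\sum_{a\prec u}\rho(a)\sum_{b\in T_u}\A_{a,b}\,h_\A(b),\qquad u\ne\ro.
\end{equation}
\end{pro}

\begin{proof}
In this proof we write $h$ and $R$ for $h_\A$ and $R_\A$.

\bls \underline{A lower bound on solutions.} For $B\subset T$, let $G_B(y,x)$ be the total weight of the paths from $y$ to $x$ that stay in $B$. Let $\rho\ge0$ solve $\rho\A=\rho$. For $x\in B$,
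\[\rho(x)=\sum_{a\notin B}\rho(a)\A_{a,x}+\sum_{y\in B}\rho(y)\A_{y,x}.\]
Iterating this identity and dropping the non-negative remainder gives
\begin{equation}\label{eq:min}
\rho(x)\ge\sum_{a\notin B}\sum_{y\in B}\rho(a)\,\A_{a,y}\,G_B(y,x).
\end{equation}
Take $B=T\setminus\{\ro\}$ and insert \eqref{eq:min} in $\rho(\ro)=\sum_x\rho(x)\A_{x,\ro}$. We get $\rho(\ro)\ge R\rho(\ro)$. A non-zero solution is positive by irreducibility, so its existence forces $R\le1$.

Assume now $R\le 1$. For $x\ne\ro$, there is a path from $\ro$ to $x$, of some weight $\alpha>0$, that does not return to $\ro$. Then $\alpha h(x)\le R$, so $h(x)$ is finite. It is positive by irreducibility.

\bls \underline{A conservation law.} Set
\[H(a,u)=\sum_{b\in T_u}\A_{a,b}h(b),\qquad D(\ro)=1-R,\qquad D(u)=\A_{u,p(u)}h(p(u))\quad(u\ne\ro).\]
Decomposing on the first step gives $h(u)=D(u)+H(u,u)$ for every $u$, the root included. In particular $H(a,u)\le h(a)<\infty$ for $a\preceq u$. For any $\rho:T\to[0,\infty)$, define
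\[m_\rho(u)=\rho(u)D(u)-\sum_{a\prec u}\rho(a)H(a,u),\qquad u\in T.\]
Thus $m_\rho(\ro)=(1-R)\rho(\ro)$, and \eqref{eq:gen} reads $m_\rho(u)=m(u)$. Sum over the children of $u$. The subtracted terms have a finite sum, and we find
\begin{align}
\sum_{c\in c_T(u)}m_\rho(c)&=h(u)\sum_{c\in c_T(u)}\rho(c)\A_{c,u}-\sum_{a\preceq u}\rho(a)\big(H(a,u)-\A_{a,u}h(u)\big)\nonumber\\
&=h(u)\,(\rho\A)(u)-\sum_{a\prec u}\rho(a)H(a,u)-\rho(u)\big(h(u)-D(u)\big)\nonumber\\
&=m_\rho(u)+h(u)\big((\rho\A)(u)-\rho(u)\big).\label{eq:cons}
\end{align}

\bls \underline{The bijection.} Given $(r,m)$, the recursion \eqref{eq:gen} has a unique solution $\rho$ with $\rho(\ro)=r$. This solution is finite and non-negative, and $m_\rho=m$. As $m$ is a flow, \eqref{eq:cons} gives $\rho\A=\rho$.

Conversely, let $\rho\ge0$ solve $\rho\A=\rho$. By \eqref{eq:cons}, $m_\rho$ is a flow as soon as it is non-negative. This is clear at the root. Let $u\ne\ro$ and $b\in T_u$. Cutting the paths from $b$ to $\ro$ at their first exit from $T_u$, we get from \eqref{eq:cut} that $h(b)=G_{T_u}(b,u)D(u)$. Now apply \eqref{eq:min} with $B=T_u$ and $x=u$, and multiply by $D(u)$. This gives $\rho(u)D(u)\ge\sum_{a\prec u}\rho(a)H(a,u)$, that is, $m_\rho(u)\ge0$.
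\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:inv}]
Apply Proposition \ref{pro:gen} to $\A=\U$ with $r=1$. If $\gamma=0$, the only possible flow is $m=0$, which gives $(i)$. If $\gamma>0$, the possible flows are the $\gamma\mu$ with $\mu$ a probability measure. Hence \eqref{eq:leaf} defines a bijection, which is affine because the recursion is linear. Point $(iii)$ follows by putting $\rho=\pi$ in \eqref{eq:leaf} and using \eqref{eq:pi}.

It remains to check that the normalized solution $\rho$ of \eqref{eq:leaf} is given by \eqref{eq:det}. Fix $u\ne\ro$, and keep the notation $H$, $D$ of the previous proof. For $v\ne\ro$ put $\delta_v=D(v)/h(v)\in(0,1]$. Complete ${}^u\U^\mu$ into a square matrix $\V$ on $\cro{\ro,u}$ by setting $\V_{u,p(u)}=\delta_u$, $\V_{u,u}=1-\delta_u$, and zero elsewhere in this row. Then $\V$ is an \AUD transition matrix on this path, with
\[\V_{v,p(v)}=\delta_v,\qquad \V_{a,\cro{v,u}}=\frac{H(a,v)}{h(a)}+\gamma\one_{a=\ro}\,\mu(v)\qquad(a\prec v\preceq u).\]
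In particular it is irreducible. With $\sigma=\rho h$, equation \eqref{eq:leaf} becomes
\[\sigma(v)\V_{v,p(v)}=\sum_{a\prec v}\sigma(a)\V_{a,\cro{v,u}}.\]
This is \eqref{eq:pi} for $\V$, so $\sigma$ is the normalized invariant measure of $\V$.

We conclude with the Markov chain tree theorem, as in \cite{FM}. It states that $\sigma(x)$ is proportional to $\det((\Id-\V)^{(x)})$, and that this determinant is the total weight of the spanning trees directed towards $x$. By \eqref{eq:cut}, only one spanning tree directed towards $\ro$ has positive weight, and this weight is
\[\prod_{v\in\cror{\ro,u}}\delta_v=\frac1{h(u)}\prod_{v\in\cror{\ro,u}}\U_{v,p(v)}.\]
Therefore $\rho(u)h(u)=\sigma(u)=h(u)\det((\Id-\V)^{(u)})/\prod_{v\in\cror{\ro,u}}\U_{v,p(v)}$, which is \eqref{eq:det}.
\end{proof}

The proof of Theorem \ref{theo:rec} needs two lemmas. The first is a standard property of moduli.

\begin{lem}\label{lem:null}
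A countable union of sets of modulus zero has modulus zero. Moreover, $\Mod(S)=0$ if and only if some length function of finite energy satisfies $\ell(\xi)=\infty$ for all $\xi\in S$.
\end{lem}

\begin{proof}
Suppose $\Mod(S_j)=0$ for $j\ge1$. Choose $\ell_j$ with $\ell_j(\xi)\geq1$ on $S_j$ and $\En(\ell_j)^{1/2}\le\varepsilon2^{-j}$. By Minkowski's inequality, $\ell=\sum_j\ell_j$ has energy at most $\varepsilon^2$. It takes finite values because $C(u)\ell(u)^2\le\En(\ell)$. This proves the first claim. Taking $S_j=S$ for all $j$ gives the direct part of the second. For the converse, consider $\varepsilon\ell$ with $\varepsilon\to0$.
\end{proof}

For two length functions, define the non-symmetric bilinear form
\[\mathcal B(\ell,g)=\sum_{(a,b)}\omega(a,b)\sum_{a\prec u\preceq v\preceq b}\ell(u)\,g(v).\]
The inner sum is at most $\ell(a,b)g(a,b)$, because $\ell$ and $g$ are non-negative. For $\ell=g$ it equals $\frac12\big(g(a,b)^2+\sum_{u\in\cror{a,b}}g(u)^2\big)$, which is at least $\frac12(1+\frac1k)g(a,b)^2$. Hence, using the Cauchy--Schwarz inequality,
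\begin{equation}\label{eq:sector}
\mathcal B(\ell,g)\le\sqrt{\En(\ell)\,\En(g)},\qquad \En(g)\le\kappa\,\mathcal B(g,g).
\end{equation}
These two bounds act as a sector condition on the cone of monotone functions. The second lemma turns a monotone harmonic function into a flow.

\begin{lem}\label{lem:flow}
Let $f:T\to[0,1]$ satisfy $f(\ro)=0$ and $g(u):=f(u)-f(p(u))\ge0$ for all $u\neq\ro$. Set $m_f(\ro)=(\U f)(\ro)$ and, for $u\neq\ro$,
\[m_f(u)=\sum_{(a,b)\text{ covering }u}\omega(a,b)\big(f(b)-f(p(u))\big)\in[0,C(u)].\]
Then $m_f(u)=\sum_{c\in c_T(u)}m_f(c)$ holds at the root, and at every $u$ such that $(\U f)(u)=f(u)$. Moreover, for every length function $\ell$,
\begin{equation}\label{eq:B}
\sum_{u\ne\ro}\ell(u)\,m_f(u)=\mathcal B(\ell,g).
\end{equation}
\end{lem}

\begin{proof}
A jump $(a,b)$ covers a child of $u$ if and only if $a\preceq u\prec b$, and it then covers exactly one. So
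\[\sum_{c\in c_T(u)}m_f(c)=\sum_{a\preceq u\prec b}\omega(a,b)\big(f(b)-f(u)\big).\]
For $u=\ro$ this is $(\U f)(\ro)$. For $u\ne\ro$, the terms with $a\prec u$ add up to $m_f(u)-C(u)g(u)$. Recalling that $C(u)=\pi(u)\U_{u,p(u)}$, we obtain
\begin{align*}
\sum_{c\in c_T(u)}m_f(c)&=m_f(u)+\pi(u)\Big(-\U_{u,p(u)}\,g(u)+\sum_{b\succ u}\U_{u,b}\big(f(b)-f(u)\big)\Big)\\
&=m_f(u)+\pi(u)\big((\U f)(u)-f(u)\big).
\end{align*}
Finally, \eqref{eq:B} follows from $f(b)-f(p(u))=\sum_{v\in\cro{u,b}}g(v)$ and Tonelli's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:rec}]
\bls \underline{Upper bound in $(i)$.} Take $f=1-h$, with increments $g$. By \eqref{eq:cut}, we have $h(u)=\PP_u(\tau_{p(u)}<\infty)\,h(p(u))$, so $g\ge0$. Also $\U f=f$ off the root, and $(\U f)(\ro)=\gamma$. By Lemma \ref{lem:flow}, $m_f$ is a flow, that is, a measure on $\Ends$ of total mass $\gamma$, and \eqref{eq:B} reads
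\[\mathcal B(\ell,g)=\int\ell(\xi)\,m_f(d\xi).\]
Since $g(\xi)\le1$ for every end, $\mathcal B(g,g)\le\gamma$, and \eqref{eq:sector} gives
\begin{equation}\label{eq:Eg}
\En(g)\le\kappa\gamma.
\end{equation}
Now let $\ell$ have finite energy and give length at least $1$ to every end. Then
\[\gamma\le\mathcal B(\ell,g)\le\sqrt{\En(\ell)\,\kappa\gamma},\]
so $\gamma\le\kappa\En(\ell)$. Hence $\gamma\le\kappa\Mod$.

\bls \underline{Lower bound in $(i)$.} For $n\ge1$, let $L_n=\{x:|x|\ge n\}$ and
\[f_n(x)=1-\PP_x(\tau_\ro<\tau_{L_n}).\]
We have $f_n(\ro)=0$, $f_n=1$ on $L_n$, and $(\U f_n)(u)=f_n(u)$ for $0<|u|<n$. By \eqref{eq:cut},
\[1-f_n(u)=\PP_u(\tau_{p(u)}<\tau_{L_n})\,\big(1-f_n(p(u))\big),\]
so the increments $g_n$ of $f_n$ are non-negative. They vanish above level $n$, and $g_n(\xi)=1$ for every end. A finite path visits finitely many levels, so $f_n$ decreases to $1-h$. By dominated convergence, $\gamma_n:=(\U f_n)(\ro)$ tends to $\gamma$.

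By Lemma \ref{lem:flow},
\begin{equation}\label{eq:leveln}
m_{f_n}(u)=\sum_{z\in T_u,\ |z|=n}m_{f_n}(z)\qquad\text{for }|u|\le n.
\end{equation}
Therefore
\begin{equation}\label{eq:Bn}
\mathcal B(g_n,g_n)=\sum_{u\neq\ro}g_n(u)\,m_{f_n}(u)=\sum_{|z|=n}m_{f_n}(z)f_n(z)=m_{f_n}(\ro)=\gamma_n .
\end{equation}
By \eqref{eq:sector}, $\Mod\le\En(g_n)\le\kappa\gamma_n$, and we let $n\to\infty$.

For finite $k$, the optimality of the two constants is proved in Examples \ref{ex:low} and \ref{ex:up}. Letting $k\to\infty$ in these examples gives it for $k=\infty$.

\bls \underline{Point $(ii)$} follows from $(i)$ and Lemma \ref{lem:null}.

\bls \underline{Point $(iii)$.} Suppose that $(\mu,\varphi)$ satisfies \eqref{eq:cover}. If $\ell(\xi)\ge1$ for every end, then
\[1\le\sum_{u\neq\ro}\ell(u)\mu(u)\le\sum_{(a,b)}\varphi(a,b)\,\ell(a,b).\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:thomson}
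\Mod\ge\Big(\sum_{(a,b)}\varphi(a,b)^2/\omega(a,b)\Big)^{-1}.
\end{equation}
If this sum is finite, $\U$ is transient by $(i)$. Conversely, if $\gamma>0$, take $f=1-h$, $\mu=m_f/\gamma$ and $\varphi(a,b)=\omega(a,b)g(a,b)/\gamma$. Then \eqref{eq:cover} holds by the definition of $m_f$, and $\sum\varphi^2/\omega=\En(g)/\gamma^2\le\kappa/\gamma$ by \eqref{eq:Eg}.
\end{proof}

\subsection{Additional recurrence criteria: trees with countably many ends}\label{sec:count}

A \emph{subtree} is a set $t\subset T$ that contains the ancestors of each of its nodes, and has at least two nodes. Following \cite{FM}, the projected matrix $\U^t$ on $t$ is obtained by redirecting each transition $a\to x$, with $a\in t$, to the highest ancestor of $x$ in $t$. For $a\prec u$ in $t$, we have $\U^t_{u,p(u)}=\U_{u,p(u)}$ and $\U^t_{a,t\cap T_u}=\U_{a,T_u}$. Hence $\U^t$ is an irreducible \AUD transition matrix, and its measure \eqref{eq:pi} is the restriction of $\pi$ to $t$.

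\begin{theo}\label{theo:count}
\begin{itemize}
\item[$(i)$] $\U^t$ is recurrent if and only if $\Mod(\Ends(t))=0$, the modulus being that of $\U$.
\item[$(ii)$] Suppose that every end of $T$ lies in one of countably many subtrees $t_1,t_2,\dots$ Then $\U$ is recurrent if and only if all the $\U^{t_j}$ are. In particular, if $\Ends$ is countable, $\U$ is recurrent if and only if its projection on each end is recurrent.
\item[$(iii)$] Every locally finite tree with uncountably many ends carries a transient nearest neighbor walk whose projection on each end is recurrent.
\end{itemize}
\end{theo}

Point $(ii)$ extends \cite[Theorem 2.12$(i)$]{FM}, which assumes finitely many ends. There the finite subtrees hanging from an end are kept in the projection, which makes no difference by $(i)$. Point $(iii)$ was observed for the binary tree in \cite[Remark 2.9]{FM}.

\begin{proof}
$(i)$ Setting $\ell$ to zero outside $t$ does not increase its energy, and preserves the lengths of the ends of $t$. If $\ell$ vanishes outside $t$, its energies for $\U$ and for $\U^t$ agree. Indeed, a jump starting outside $t$ then has length zero, and the redirection preserves the length of the other jumps. So the modulus of $\U^t$ is $\Mod(\Ends(t))$, and Theorem \ref{theo:rec} applies.

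$(ii)$ Combine $(i)$, Lemma \ref{lem:null} and the monotonicity of $S\mapsto\Mod(S)$.

$(iii)$ The space $\Ends$ is compact, metrizable and uncountable, so it carries a probability measure $\mu$ without atoms. Along each end, $\mu(u)$ decreases to $0$. Mark a node $u\ne\ro$ if $\mu(u)=0$, or if $\mu(u)\le2^{-j}<\mu(p(u))$ for some $j\ge1$. Each end contains infinitely many marked nodes, and their masses add up to at most $1$. Give the edge $\{p(u),u\}$ resistance $r(u)=1$ if $u$ is marked, and $r(u)=2^{-|u|}$ otherwise. Each end has infinite resistance, so the projected walks are recurrent. On the other hand,
\[\sum_{u\ne\ro}r(u)\mu(u)^2=\int\sum_{u\in\xi\setminus\{\ro\}}r(u)\mu(u)\,\mu(d\xi)\le2 .\]
The weights $\omega(p(u),u)$ are proportional to $1/r(u)$, so the walk is transient by Theorem \ref{theo:rec}$(iii)$ with $\varphi(p(u),u)=\mu(u)$.
\end{proof}

\section{\AUD transition matrices: more properties}\label{sec:more}

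\subsection{Positive left eigenvectors}

On a locally finite tree without leaves, every complex number is a left eigenvalue of $\U$ \cite[Proposition 3.9]{FM}. Proposition \ref{pro:gen}, applied to $\A=\U/\lambda$, identifies the positive eigenvectors on any tree.

\begin{cor}
Let $\lambda>0$ and $R(\lambda)=\sum_{n\ge1}\lambda^{-n}\,\PP_\ro(\tau_\ro^+=n)$. The set of positive solutions of $\rho\U=\lambda\rho$ with $\rho(\ro)=1$ is empty if $R(\lambda)>1$, and is a single point if $R(\lambda)=1$. If $R(\lambda)<1$, it is in affine bijection with the probability measures on $\Ends$, through \eqref{eq:gen}.
\end{cor}

\subsection{Comparison with a random walk}

Let $\M$ be the nearest neighbor walk with conductance $C(u)$ on the edge $\{p(u),u\}$, and with a loop of conductance $\U_{\ro,\ro}$ at the root. The total conductance at a node is finite by \eqref{eq:pi}, and it equals $1$ at the root. Hence the jump weights of $\M$ are $\omega^\M(p(u),u)=C(u)$. Let $\gamma^\M$ be its escape probability.

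For $\ro\prec u\preceq v$, let $C(u,v)=\sum_{a\prec u}\pi(a)\U_{a,T_v}$ be the total weight of the jumps covering both $u$ and $v$. Set
\[\Gamma=\sup_{\ro\prec u\preceq z}\ \sum_{v\in\cro{u,z}}\frac{C(u,v)}{C(v)}.\]
Each ratio is at most $1$, and vanishes when $|v|-|u|\ge k$. So $\Gamma\le k$, but $\Gamma$ may be finite even when the jumps have infinite mean.

\begin{pro}\label{pro:RW}
We always have $\gamma\ge\gamma^\M/2$. If $\Gamma<\infty$, then also $\gamma\le4\Gamma\gamma^\M$, so that $\U$ is recurrent if and only if $\M$ is.
\end{pro}

\begin{proof}
Since $\ell(a,b)^2\ge\sum_{u\in\cror{a,b}}\ell(u)^2$, we have $\En(\ell)\ge\sum_uC(u)\ell(u)^2$. By Theorem \ref{theo:rec} for $\M$, where $k=1$, this gives $\Mod\ge\gamma^\M$. The first claim follows.

For the second, let $f_n$ and $g_n$ be the functions of the proof of Theorem \ref{theo:rec}, built for $\M$. The corresponding function $m_{f_n}$ is $\theta=Cg_n$. By \eqref{eq:leveln}, for $0<|u|\le n$,
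\[\sum_{v\succeq u}g_n(v)\,C(u,v)=\sum_{z\in T_u,\ |z|=n}\theta(z)\sum_{v\in\cro{u,z}}\frac{C(u,v)}{C(v)}\le\Gamma\,\theta(u).\]
We now use \eqref{eq:sector} for $\U$, and \eqref{eq:Bn} for $\M$:
\[\Mod\le\En(g_n)\le2\sum_{\ro\prec u\preceq v}g_n(u)g_n(v)C(u,v)\le2\Gamma\sum_{u\ne\ro}g_n(u)\theta(u)=2\Gamma\gamma_n^\M .\]
Letting $n\to\infty$ gives $\gamma\le2\Mod\le4\Gamma\gamma^\M$.
\end{proof}

\subsection{A stack constrained to an arbitrary subtree}

Let $T$ be the tree of words on $N$ letters. At each step, with probability $\delta>0$ the last letter is erased, the empty word being left unchanged. With probability $\alpha_j$, $j\ge0$, a uniform word of length $j$ is appended. Here $\delta+\sum_j\alpha_j=1$ and $\delta+\alpha_0<1$. This defines $\U$.

Given an infinite subtree $t$ of allowed words, the chain $\U^t$ appends the letters one by one, and stops before the first forbidden word. Let $\bar\alpha_j=\sum_{i\ge j}\alpha_i$. The branching number ${\sf br}(t)$ is the supremum of the $\lambda$ for which $t$ carries a non-zero flow with $m(u)\le\lambda^{-|u|}$.

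\begin{theo}\label{theo:stack}
If $\sum_jj\alpha_j\le\delta$, then $\U^t$ is recurrent. If $\delta<\sum_jj\alpha_j\le\infty$, let $q\in(0,1)$ be the solution of $\sum_{j\ge1}\bar\alpha_jq^j=\delta$. Then $\U^t$ is recurrent if and only if the walk on $t$ with conductances $(Nq)^{-|u|}$ is. In particular, $\U^t$ is transient if ${\sf br}(t)>Nq$, and recurrent if ${\sf br}(t)<Nq$.
\end{theo}

\begin{proof}
In the first case, the height under $\U$ is a reflected random walk with non-positive drift. So $\U$ is recurrent, and so is $\U^t$ by Theorem \ref{theo:count}$(i)$.

In the second case, $q$ exists and is unique because $\sum_{j\geq1}\bar\alpha_j=\sum_jj\alpha_j>\delta$. For $a\prec u$ and $j=|u|-|a|$, we have $\U_{a,T_u}=\bar\alpha_jN^{-j}$. So \eqref{eq:pi} gives $\pi(u)=x_{|u|}(Nq)^{-|u|}$, where
\[x_0=1,\qquad x_n=\sum_{j=1}^nx_{n-j}\,\bar\alpha_jq^j/\delta .\]
This is the renewal sequence of the law $(\bar\alpha_jq^j/\delta)_{j\ge1}$, which charges $1$ and has a finite mean. Thus $0<x_n\le1$, and $x_n$ has a positive limit by the renewal theorem \cite[Chapter XIII]{Fe}. Hence $x_n\ge\varepsilon$ for all $n$, for some $\varepsilon>0$. It follows that $C(u)(Nq)^{|u|}\in[\delta\varepsilon,\delta]$, and that
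\[\frac{C(u,v)}{C(v)}=\sum_{j=|v|-|u|+1}^{|v|}\frac{x_{|v|-j}\,\bar\alpha_jq^j}{\delta\,x_{|v|}}\le\frac{q^{|v|-|u|+1}}{\delta\varepsilon(1-q)}.\]
These quantities are the same for $\U^t$, so $\Gamma<\infty$ for $\U^t$. We apply Proposition \ref{pro:RW}, and use that multiplying conductances by factors bounded away from $0$ and $\infty$ preserves recurrence. The last assertion follows from the theorem of R.~Lyons \cite{RL1}: the walk with conductances $\lambda^{-|u|}$ on an infinite locally finite tree $t$ is transient if $\lambda<{\sf br}(t)$, and recurrent if $\lambda>{\sf br}(t)$.
\end{proof}

\section{Almost lower-directed Markov chains on trees}\label{sec:ALD}

An \ALD chain may have no invariant measure, already on $\N$ \cite{FM0}, and we do not address this existence problem. Our results do describe its harmonic functions, and they decide recurrence as soon as one invariant measure is known.

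\begin{theo}
Let $\DD$ be an irreducible \ALD transition matrix on a countable tree $T$.
\begin{itemize}
\item[$(i)$] If $\DD$ is transient, the solutions $f\ge0$ of $\DD f=f$ with $f(\ro)=1$ are in affine bijection with the probability measures on $\Ends$. If $T$ has at least two ends, $\DD$ is recurrent if and only if all its non-negative harmonic functions are constant.
\item[$(ii)$] Let $\rho$ be an invariant measure of $\DD$ (if there is none, $\DD$ is transient). Then $\DD$ is recurrent if and only if
\begin{equation}\label{eq:bal}
\rho(p(u))\,\DD_{p(u),u}=\sum_{a\prec u\preceq b}\rho(b)\,\DD_{b,a}\qquad\text{for all }u\ne\ro,
\end{equation}
and some length function making every end infinite satisfies $\sum_{a\prec b}\rho(b)\DD_{b,a}\,\ell(a,b)^2<\infty$.
\end{itemize}
\end{theo}

\begin{proof}
$(i)$ Apply Proposition \ref{pro:gen} to the transpose $\A$ of $\DD$. Reversing the loops at $\ro$ shows that $R_\A$ is the return probability of $\DD$.

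$(ii)$ Normalize $\rho$, and consider the time reversal $\U_{a,b}=\rho(b)\DD_{b,a}/\rho(a)$. It is an irreducible \AUD transition matrix, with invariant measure $\rho$ and the same return probability as $\DD$ (compare \cite[Theorem 4.1]{FM}). Condition \eqref{eq:bal} is \eqref{eq:pi} for $\rho$, so it means that $\rho=\pi$. It is therefore necessary for recurrence, by Theorem \ref{theo:inv}$(i)$. When it holds, $\omega(a,b)=\rho(b)\DD_{b,a}$, and Theorem \ref{theo:rec}$(ii)$ concludes the proof.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{exa}[Two ends]
Root $\Z$ at $0$, and take $\U_{j,j+1}=2/3$, $\U_{j,j-1}=1/3$, as in \cite[Example 6.5]{FM}. Then $h(j)=\min(1,2^{-j})$ and $\gamma=1/3$. Formula \eqref{eq:leaf} gives $\rho(j)=2^j$ for the end $+\infty$, and $\rho(j)=1$ for the end $-\infty$. By Theorem \ref{theo:inv}, the normalized invariant measures are exactly their convex combinations.
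\end{exa}

\begin{exa}[The constant $1/\kappa$ is optimal]\label{ex:low}
Take $T=\N$, a finite $k$, and $q\in(0,1)$. With $S=q+\dots+q^k$, set
\[\U_{u,u-1}=\frac S{1+S},\quad \U_{u,u+k}=\frac1{1+S}\quad(u\ge1),\qquad \U_{0,j}=\frac{q^{k-j}}k\quad(1\le j\le k),\]
and put the remaining mass on $\U_{0,0}$. The solution of \eqref{eq:pi} is $\pi(u)=(1+S)q^{-u}/k$ for $u\ge1$. The jumps are thus the pairs $(\max(v,0),v+k)$ for $v\ge1-k$, with weights $q^{-v}/k$. Each $u\ge1$ is covered by exactly $k$ of them. So $\varphi=1/k$ satisfies \eqref{eq:cover}, and \eqref{eq:thomson} gives
\[\Mod\ge k\,q^{k-1}(1-q).\]
The bounded function $u\mapsto q^u$ is harmonic off $0$, and the chain almost surely hits $0$ or tends to infinity. By optional stopping, $h(u)=q^u$. Hence
\[\gamma=\frac1k\sum_{j=1}^kq^{k-j}(1-q^j)\le\frac{(k+1)(1-q)}2 .\]
We obtain $\gamma/\Mod\le q^{1-k}/\kappa$, which tends to $1/\kappa$ as $q\uparrow1$.
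\end{exa}

\begin{exa}[The constant $\kappa$ is optimal]\label{ex:up}
Call \emph{block} a path of $k$ nodes. Attach to the root one block, of generation $0$. To each node of a block of generation $n$, attach a new block of generation $n+1$, whose first node becomes a child of that node. There are $k^n$ blocks of generation $n$. Every end meets exactly one block of each generation, and enters it by its first node.

From any node, the chain jumps with probability $s$ to the last node of the block attached to it. Otherwise it moves to the parent, or stays in place at the root. Put $\alpha=s/(1-s)$, and assume $\beta:=k\alpha>1$. Each non-root node is covered by exactly one jump. By \eqref{eq:pi}, the jump covering a block of generation $n$ has weight $s\alpha^n$.

Give length $(1-1/\beta)\beta^{-n}$ to the first node of each block of generation $n$, and length $0$ to the other nodes. Every end has length $1$, so
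\[\Mod\le\sum_{n\ge0}k^ns\alpha^n(1-1/\beta)^2\beta^{-2n}=s(1-1/\beta).\]
Next let $\mu$ choose each successive block uniformly, and let $\varphi=k^{-n}$ on the jumps of generation $n$. Then \eqref{eq:cover} holds and $\sum\varphi^2/\omega=s^{-1}\sum_n\beta^{-n}<\infty$. So $\gamma>0$.

By self-similarity, the probability of never coming back to a node after jumping from it is $x=\gamma/s$, for every node. The probability $y$ of reaching the parent from a non-root node solves $y=1-s+s(1-x)y$, so $y=1/(1+\alpha x)$. To come back after a jump, the chain must go down through $k$ nodes. Hence
\[1-x=(1+\alpha x)^{-k}\le1-k\alpha x+\tfrac12k(k+1)\alpha^2x^2=1-\beta x+\beta^2x^2/\kappa .\]
As $x>0$, this gives $x\ge\kappa(\beta-1)/\beta^2$. Therefore $\gamma/\Mod\ge\kappa/\beta$, which tends to $\kappa$ as $\beta\downarrow1$.
\end{exa}

\begin{exa}[A transient chain with a recurrent symmetrization]\label{ex:sym}
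On $T=\N$, let $a_j=4^j-1$ and $b_j=2\cdot4^{j+1}-1$ for $j\ge0$, so that $a_{j+1}<b_j<a_{j+2}$. Set $\U_{0,b_0}=1$, and $\U_{a_j,b_j}=2/3$ for $j\ge1$. All the remaining mass goes to the parent. By \eqref{eq:pi}, $\omega(a_j,b_j)=2^j$. The jumps cover every $u\ge1$, and $\sum_j2^{-j}<\infty$. So $\U$ is transient by Theorem \ref{theo:rec}$(iii)$ with $\varphi=1$. As there is one end, $\pi$ is its only normalized invariant measure.

The symmetrized chain is the walk on the network with conductances $\pi(x)\U_{x,y}+\pi(y)\U_{y,x}$. These are $2^j$ on $\{a_j,b_j\}$ and $C(u)$ on $\{u-1,u\}$. Define $F(a_j)=F(b_j)=j$, and interpolate linearly between consecutive points of $\{a_j,b_j:j\geq0\}$. The long edges contribute nothing to the Dirichlet energy of $F$. On the two segments into which $b_j$ cuts $[a_{j+1},a_{j+2}]$, the function $F$ varies by at most $2$, the length is at least $4^{j+1}$, and $C\le3\cdot2^j$. So $F$ tends to infinity and has finite Dirichlet energy. By the Dirichlet principle applied to $\max(1-F/n,0)$, the symmetrized chain is recurrent. The walk $\M$ of Proposition \ref{pro:RW}, which lives on a subnetwork, is recurrent too.

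Thus $\U$ satisfies no sector condition in the sense of \cite{GL}, and the assumption $\Gamma<\infty$ in Proposition \ref{pro:RW} cannot be dropped. The increments of $F$ change sign, which shows that the condition $\ell\ge0$ in Theorem \ref{theo:rec} is essential.
\end{exa}

\end{document}
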